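# A short proof of the Kříž–Maslowski limit theorem for fractional stochastic evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kříž and Maslowski proved strong consistency, asymptotic normality and Berry–Esseen bounds for minimum-contrast estimators in linear stochastic evolution equations with fractional noise. We give a short proof under the same hypotheses. It uses one covariance estimate, two traces and one Fourier inversion. It needs no Malliavin calculus, Stein's method, fourth moment theorem or ergodic theorem.

## 1. The theorem

### Setting

Let $U,V$ be real separable Hilbert spaces, and let $B^H$ be a two-sided cylindrical fractional Brownian motion on $U$ with $H\in(0,1)$. Consider

$$dX(t)=\alpha AX(t)\,dt+\Phi\,dB^H(t),\qquad X(0)=X_0,\qquad \mathbb E|X_0|^2<\infty .$$

Here $\alpha>0$ is unknown and $A$ generates an analytic semigroup $S$ on $V$. The initial value may depend on the noise. Throughout, $\|\cdot\|$ is the Hilbert–Schmidt norm. The hypotheses are those of [KM]:

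- **(A0)** $(\beta-A)^{\epsilon-1}\Phi:U\to V$ is bounded, for a large fixed $\beta$ and some $\epsilon\in(0,1]$.
- **(A1)** $\|S(t)\Phi\|\le Ct^{-\gamma}$ for small $t>0$, with $\gamma\in[0,H)$.
- **(A2)** $\|S(t)\|_{\rm op}\le Ce^{-ct}$ for $t\ge0$, with $c>0$.

Write $S_t=S(\alpha t)$. As in [KM], we take from earlier work the existence theory that is needed to state the problem [DMP1, DMP2, MP1, MP2]. Under (A0)–(A2), the process

$$Z(t)=\int_{-\infty}^tS_{t-u}\Phi\,dB^H(u)$$

is a centered stationary Gaussian solution, continuous pathwise and in mean square. The covariance of $Z(0)$ is $\alpha^{-2H}Q_\infty$, where $Q_\infty$ does not depend on $\alpha$. The mild solution started at $X_0$ is

$$X(t)=Z(t)+S_t\,(X_0-Z(0)).\tag{1}$$

We treat the four estimators of [KM] together.

- Let $L:V\to W$ be a bounded operator into a separable Hilbert space. We assume $q=\operatorname{Tr}(LQ_\infty L^*)>0$, so that the estimator is defined. The cases in [KM] are $L=\mathrm{Id}$ and $L=\langle\cdot,w\rangle$.
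- Let $m$ be Lebesgue measure on $\mathbb R$ or counting measure on $\mathbb Z$. In the second case $T$ is a positive integer. Put $I=(0,T]$, so that $m(I)=T$.

The sample moment and the minimum-contrast estimator are

$$M_T(X)=\frac1T\int_I|LX(t)|^2\,m(dt),\qquad \hat\alpha_T(X)=\Big(\frac{M_T(X)}q\Big)^{-1/(2H)},$$

with $\hat\alpha_T=+\infty$ if $M_T=0$. Writing $(a\otimes b)v=\langle b,v\rangle a$, set

$$R(t)=\mathbb E[LZ(t)\otimes LZ(0)],\qquad \mu=\alpha^{-2H}q,\qquad \sigma^2=2\int_{\mathbb R}\|R(t)\|^2\,m(dt).$$

When $0<\sigma<\infty$, define the normalized errors

$$F_T(X)=\frac{\sqrt T}{\sigma}\big(M_T(X)-\mu\big),\qquad G_T(X)=\frac{2H\mu\sqrt T}{\alpha\sigma}\big(\hat\alpha_T(X)-\alpha\big).$$

Let $N$ be standard normal, with density $\varphi$ and distribution function $\Psi$. We write $d_{\rm TV}$, $d_{\rm W}$ and $d_{\rm Kol}$ for the total variation, 1-Wasserstein and Kolmogorov distances. Constants $C,c>0$ may change from line to line and never depend on $T$.

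> **Theorem.** Assume (A0)–(A2).
>
> **(a)** For every $H\in(0,1)$, $\hat\alpha_T(X)\to\alpha$ almost surely as $T\to\infty$.
>
> Now let $H<3/4$ and $\theta=\min(1/2,\,3-4H)$. Then $0<\sigma<\infty$, and for all $T>0$:
>
> **(b)** $d_{\rm TV}(F_T(Z),N)\le CT^{-\theta}$ and $d_{\rm W}(F_T(X),N)\le CT^{-\theta}$.
>
> **(c)** $d_{\rm Kol}(G_T(Z),N)\le CT^{-\theta}$ and $d_{\rm Kol}(G_T(X),N)\le CT^{-\min(\theta,1/4)}$.
>
> In particular, $\sqrt T(\hat\alpha_T(X)-\alpha)$ converges in law to a centered normal variable with standard deviation $\alpha^{1+2H}\sigma/(2Hq)$.

### Previous results

In the numbering of the arXiv version of [KM], part (a) is Corollary 3.2, part (b) is Theorem 5.1 with Remarks 5.1–5.2, and the last assertion is Corollary 6.1. Their rate function $\xi_H(T)$ equals $T^{-\theta}$. Their Theorem 6.1 and Remark 6.1 give (c) with the Kolmogorov supremum restricted to a compact interval, and with rate $T^{-\theta/2}$ for general $X_0$.

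Their Berry–Esseen bounds rest on the optimal fourth moment theorem of Nourdin and Peccati [NP], a result of Malliavin calculus and Stein's method. They adapt its proof to the Wasserstein distance and to the limiting variance. They extend the third and fourth cumulant estimates of [BBNP] to Hilbert spaces, and reach continuous time by discretization and hypercontractivity.

For real-valued processes, related bounds appear in [EV, DEKN] and in the 2026 papers [EC, D]. These also use the optimal fourth moment theorem. For the scalar equation with $X_0=0$ and discrete observations, [TLYYC] obtains the Kolmogorov rate $T^{-\theta}$ on the whole line. In that special case this is at least as good as the second bound in (c).

### What is new

The contribution is the proof, which makes three simplifications.

1. **Covariance decay comes from cutting the noise at the midpoint.** This replaces the exact covariance formula of [KM] and their four-region estimate of a singular integral.
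2. **One Fourier inversion replaces the fourth moment theorem.** Inverting on the lines $\operatorname{Re}z=\pm1$ gives an exponentially weighted density bound. It controls all three distances and includes the error in the variance.
3. **Only $\operatorname{Tr}K^2$ and $\operatorname{Tr}K^3$ are needed**, where $K$ is the covariance operator of the observed path. There is no fourth cumulant, contraction or Young inequality. One calculation covers both time settings and every $H<3/4$.

Part (c) is also slightly stronger than in [KM]. It is uniform on the whole line, and its second rate is better when $H>5/8$.

The individual tools are classical. Exponential tilting in Fourier proofs of limit theorems goes back to Cramér and Richter; see [P]. Density approximations are known for chi-square sums [Z] and on any Wiener chaos [ENP]. We do not use these results: Lemma 2 below is proved from scratch.

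## 2. Covariance decay

**Lemma 1.** *For every $H\in(0,1)$, we have $\|R(t)\|\le C(1+|t|)^{2H-2}$.*

*Proof.* Since $L$ is bounded, we may take $L=\mathrm{Id}$. By Cauchy–Schwarz,

$$\|\mathbb E[a\otimes b]\|\le(\mathbb E|a|^2\,\mathbb E|b|^2)^{1/2}.\tag{2}$$

So $R$ is bounded. As $R(-t)=R(t)^*$, it suffices to treat $t\ge1$.

Put $k(u)=S_u\Phi$, and note that $k(u)=S_{u-\delta}k(\delta)$ for $0<\delta<u$. Hence $J=\int_0^\infty\|k(u)\|\,du$ is finite by (A1) and (A2). By analyticity, $k$ is $C^1$ on $(0,\infty)$ in the Hilbert–Schmidt norm. For $0<\delta<t/2$, define

$$Y_\delta(s)=\int_{s-t/2}^{s-\delta}k(s-u)\,dB^H(u)=S_\delta Z(s-\delta)-S_{t/2}Z(s-t/2).$$

The integrand is $C^1$, so this integral is the $L^2$ limit of its Riemann sums.

Off the diagonal, the mixed second derivative of the covariance of scalar fractional Brownian motion is $H(2H-1)|u-v|^{2H-2}$. For every $H$, the covariance of increments over two separated intervals is therefore the double integral of this kernel (compare [CKM, Lemma 2.1]). Passing to the limit in the Riemann sums gives

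$$\mathbb E[Y_\delta(t)\otimes Y_\delta(0)]=H(2H-1)\int_{t/2}^{t-\delta}\!\int_{-t/2}^{-\delta}k(t-u)\,k(-v)^*\,(u-v)^{2H-2}\,dv\,du .$$

Here $u-v\ge t/2$, so the norm of this operator is at most $J^2(t/2)^{2H-2}$.

As $\delta\to0$, we have $Y_\delta(s)\to Z(s)-S_{t/2}Z(s-t/2)$ in $L^2$. The subtracted term has $L^2$ norm at most $Ce^{-ct}$, by (A2) and stationarity. Thus (2) gives

$$\|R(t)\|\le J^2(t/2)^{2H-2}+Ce^{-ct}.\qquad\blacksquare$$

## 3. Weighted chi-square sums

**Lemma 2.** *Let $\xi_j$ be independent standard normal variables, and let $\lambda_j\ge0$ be summable. Put*

$$F=\sum_j\lambda_j(\xi_j^2-1),\qquad \varepsilon=\Big|1-2\sum_j\lambda_j^2\Big|+\sum_j\lambda_j^3 .$$

*Then $d_{\rm TV}(F,N)+d_{\rm W}(F,N)\le C\varepsilon$, with an absolute constant $C$.*

*Proof.* We always have $d_{\rm TV}\le1$ and $d_{\rm W}\le\mathbb E|F|+\mathbb E|N|\le2+\varepsilon$. So we may assume $\varepsilon\le1/512$. Then $\lambda_j\le1/8$ and $\sum\lambda_j^2\ge1/4$.

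Let $z=a+it$ with $a=\pm1$ and $t\in\mathbb R$. By independence,

$$\Lambda(z):=\mathbb Ee^{zF}=\exp\sum_jg(\lambda_jz),\qquad g(w)=-w-\tfrac12\log(1-2w).$$

Dominated convergence justifies the infinite sum, since $\mathbb E\exp\sum\lambda_j\xi_j^2=\prod(1-2\lambda_j)^{-1/2}<\infty$.

In the strip $|\operatorname{Re}w|\le1/8$ we have $|g'(w)-2w|=4|w|^2/|1-2w|\le6|w|^2$. Integrating from $0$ gives $|g(w)-w^2|\le2|w|^3$. Since $|z|\ge1$,

$$\Big|\sum_jg(\lambda_jz)-\frac{z^2}2\Big|\le2\varepsilon|z|^3.\tag{3}$$

In particular $\Lambda(a)\le2$. Bernoulli's inequality, with exponent $64\lambda_j^2\le1$, gives $1+\lambda_j^2t^2\ge(1+t^2/64)^{64\lambda_j^2}$. Therefore

$$|\Lambda(z)|=\Lambda(a)\prod_j\Big(1+\frac{4\lambda_j^2t^2}{(1-2a\lambda_j)^2}\Big)^{-1/4}\le2\prod_j(1+\lambda_j^2t^2)^{-1/4}\le2\Big(1+\frac{t^2}{64}\Big)^{-4}.$$

So both $|\Lambda(z)|$ and $|e^{z^2/2}|$ are at most $C|z|^{-8}$. Using (3) and $|e^u-e^v|\le|u-v|\max(|e^u|,|e^v|)$, we obtain

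$$|\Lambda(z)-e^{z^2/2}|\le C\varepsilon|z|^{-5}.$$

As functions of $t$, $\Lambda(z)$ and $e^{z^2/2}$ are the Fourier transforms of the finite measures $e^{ax}\,\mathbb P(F\in dx)$ and $e^{ax}\varphi(x)\,dx$. Both transforms are integrable. By Fourier inversion, $F$ has a continuous density $p$, and $e^{ax}|p(x)-\varphi(x)|\le C\varepsilon$. This holds for both signs of $a$, so

$$|p(x)-\varphi(x)|\le C\varepsilon\,e^{-|x|}.$$

Hence $|\mathbb Ef(F)-\mathbb Ef(N)|\le C\varepsilon$ for every measurable $f$ with $|f(x)|\le1+|x|$. This class contains all indicators and all 1-Lipschitz functions vanishing at $0$. $\blacksquare$

## 4. Proof of the theorem

We may assume $T\ge1$. For $T<1$ the bounds are trivial, because $d_{\rm TV},d_{\rm Kol}\le1$ and $\sup_t\mathbb E|X(t)|^2<\infty$.

### Two reductions

First we compare $X$ with $Z$, as in [EV, KM]. By (1), (A2) and Cauchy–Schwarz,

$$\mathbb E\big||LX(t)|^2-|LZ(t)|^2\big|\le Ce^{-ct}.$$

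So $D=\int_{(0,\infty)}\big||LX|^2-|LZ|^2\big|\,dm$ satisfies

$$|M_T(X)-M_T(Z)|\le D/T,\qquad \mathbb ED<\infty.\tag{4}$$

Next we diagonalize. The path $(LZ(t))_{t\in I}$ is a centered Gaussian vector in the Hilbert space $L^2(I,m;W)$, and its squared norm is $TM_T(Z)$. Its covariance operator $K$ has kernel $R(t-s)$ and eigenvalues $\kappa_j\ge0$ with sum $T\mu$. Expanding the path in an eigenbasis of $K$ gives

$$T\,(M_T(Z)-\mu)\overset{\rm law}=\sum_j\kappa_j(\xi_j^2-1).\tag{5}$$

The Hilbert–Schmidt inner product of two integral operators is the integral of the inner products of their kernels. Hence

$$\sum_j\kappa_j^2=\langle K,K\rangle=\int_{I^2}\|R(t-s)\|^2\,dm^{\otimes2}=T\int_{\mathbb R}\Big(1-\frac{|t|}T\Big)_+\|R(t)\|^2\,m(dt),\tag{6}$$

$$\sum_j\kappa_j^3=\langle K^2,K\rangle\le\int_{I^3}\|R(t-u)\|\,\|R(u-s)\|\,\|R(t-s)\|\,dm^{\otimes3}.\tag{7}$$

### Proof of (a)

Lemma 1 implies the crude bound $\|R(t)\|^2\le C(1+|t|)^{H-1}$. By (5) and (6),

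$$\mathbb E(M_T(Z)-\mu)^2=2T^{-2}\sum_j\kappa_j^2\le CT^{H-1}.$$

Take $T_n=n^\ell$ with an integer $\ell>1/(1-H)$. The right side is summable along $T_n$, so $M_{T_n}(Z)\to\mu$ almost surely. Since $TM_T(Z)$ is nondecreasing in $T$ and $T_{n+1}/T_n\to1$, it follows that $M_T(Z)\to\mu$. By (4), $M_T(X)\to\mu$ almost surely, which is (a).

### Proof of (b)

Put $r(t)=(1+|t|)^{-(1+\theta)/2}$. Since $0<\theta\le3-4H$, Lemma 1 gives $\|R\|\le Cr$, and so $\sigma<\infty$. Also $\sigma>0$, because $R$ is continuous and $\operatorname{Tr}R(0)=\mu>0$.

By (5), Lemma 2 applies to $F_T(Z)$ with $\lambda_j=\kappa_j/(\sigma\sqrt T)$. We show that $\varepsilon\le CT^{-\theta}$. By (6), for either choice of $m$,

$$\Big|1-2\sum_j\lambda_j^2\Big|=\frac2{\sigma^2}\int_{\mathbb R}\min\Big(1,\frac{|t|}T\Big)\|R(t)\|^2\,m(dt)\le\frac CT\int_0^Tt^{-\theta}dt+C\int_T^\infty t^{-1-\theta}dt\le CT^{-\theta}.$$

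In (7), put the three times in increasing order, at the cost of a factor $6$. Let $x,y\in[0,T]$ be the two consecutive gaps. The integrand is at most $Cr(x)r(y)r(x+y)$, and $r(x+y)\le\sqrt{r(x)r(y)}$ by monotonicity. The smallest time ranges over a set of mass at most $T$. Thus

$$\sum_j\lambda_j^3\le\frac C{\sqrt T}\Big(\int_{[0,T]}r^{3/2}\,dm\Big)^2 ,$$

a bound of the same form as the third cumulant bound of [BBNP]. Since $\theta\le1/2$, for $0\le x\le T$ we have

$$r(x)^{3/2}=(1+x)^{1/4-\theta/2}\,(1+x)^{-1-\theta/4}\le(2T)^{1/4-\theta/2}\,(1+x)^{-1-\theta/4}.$$

The last factor is $m$-integrable on $[0,\infty)$. Hence $\sum\lambda_j^3\le CT^{-1/2}\,T^{1/2-\theta}=CT^{-\theta}$.

Lemma 2 now gives

$$d_{\rm TV}(F_T(Z),N)+d_{\rm W}(F_T(Z),N)\le CT^{-\theta}.$$

By (4), $\mathbb E|F_T(X)-F_T(Z)|\le CT^{-1/2}$. This gives the Wasserstein bound for $X$.

### Proof of (c)

Part (b) gives $d_{\rm Kol}(F_T(Z),N)\le CT^{-\theta}$. By (4) and Markov's inequality, $|F_T(X)-F_T(Z)|\le T^{-1/4}$ outside an event of probability at most $CT^{-1/4}$. Since $\Psi$ is Lipschitz,

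$$d_{\rm Kol}(F_T(X),N)\le C\,(T^{-\theta}+T^{-1/4}).$$

It remains to show, for either solution, that

$$d_{\rm Kol}(G_T,N)\le d_{\rm Kol}(F_T,N)+C\eta,\qquad\text{where }\eta=\frac{\sigma}{\mu\sqrt T}.\tag{8}$$

We invert the monotone map defining the estimator, as in [SV, KM]. Keeping the Gaussian decay makes the bound uniform (compare [EC]).

By definition, $1+\eta F_T=M_T/\mu=(1+\eta G_T/(2H))^{-2H}$. Put $f(y)=1-(1+y/(2H))^{-2H}$. For $\eta x>-2H$,

$$G_T\le x\iff-F_T\le x',\qquad\text{where }x'=f(\eta x)/\eta .$$

Since $f(0)=0$ and $f'(0)=1$, there is $b\in(0,2H)$ such that $|f(y)-y|\le Cy^2\le|y|/2$ for $|y|\le b$. For $|x|\le b/\eta$ we therefore have $|x'-x|\le C\eta x^2\le|x|/2$, and so

$$|\Psi(x')-\Psi(x)|\le C\eta\,x^2\varphi(x/2)\le C\eta .$$

As $d_{\rm Kol}(-F_T,N)=d_{\rm Kol}(F_T,N)$, it follows that

$$|\mathbb P(G_T\le x)-\Psi(x)|\le d_{\rm Kol}(F_T,N)+C\eta\qquad\text{for }|x|\le b/\eta.$$

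For $|x|>b/\eta$, both distribution functions are monotone, so the error is at most the error at the nearer endpoint plus $\Psi(-b/\eta)\le C\eta$. This proves (8) and the theorem. $\blacksquare$

**Remark.** It is noted in [KM] that analyticity can be dropped when $\Phi$ is bounded and $H>1/2$. Our proof covers this case too. We used analyticity only for the convergence of Riemann sums in Lemma 1, and for $H>1/2$ continuity of $k$ suffices.
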